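# Solvable and nilpotent Lie algebras of derivations: sharp bounds in every characteristic and triangular forms in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a Lie algebra of derivations of a field, of finite rank $n$. If $L$ is solvable, we prove that its derived length is at most $2n$ in every characteristic. If $L$ is nilpotent of class at most $c$, we determine its largest possible dimension over the field of constants. In characteristic zero we show that every solvable $L$ is triangular in suitable formal coordinates, and we describe all maximal locally nilpotent algebras of every rank.

## 1. Introduction

Let $K\subseteq R$ be fields and let $L$ be a Lie subalgebra of $\operatorname{Der}_K R$ of finite *rank* $n=\dim_R RL\ge1$. Its *field of constants* is $F=\{r\in R: Lr=0\}$, and $FL$ is a Lie algebra over $F$. This setting includes the subalgebras of $W(A)=R\operatorname{Der}_KA$ studied in [MP], where $A$ is a domain with fraction field $R$.

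We write $\mathfrak g^{(j)}$ for the derived series, with $\mathfrak g^{(0)}=\mathfrak g$, and $\gamma_j(\mathfrak g)$ for the lower central series, with $\gamma_1(\mathfrak g)=\mathfrak g$. For a field $k$ put
$$
\mathfrak u_n(k)=\bigoplus_{i=1}^n k[t_1,\dots,t_{i-1}]\,\partial_{t_i},\qquad
\mathfrak b_n(k)=\bigoplus_{i=1}^n\bigl(k[[t_1,\dots,t_{i-1}]]+t_i\,k[[t_1,\dots,t_{i-1}]]\bigr)\partial_{t_i}.
$$
A set of formal vector fields is *transitive* if its values at the origin span $k^n$.

### Previous results

The best results I know of are the following.

* **Bounds.** Makedonskyi and Petravchuk [MP] proved that a nilpotent $L$ has derived length at most $n$ and that $\dim_FFL<\infty$, with no explicit bound. For solvable $L$ in characteristic zero they proved $L^{(2n)}=0$, and $L^{(n+1)}=0$ if $\dim_FFL<\infty$. They note that the bound $2n$ also holds in characteristic $p>n$; this restriction comes from Lie's theorem. The case of complex formal vector fields is due to Martelo and Ribón [MR]. The bounds of [MP] are the ones used in the recent papers [Be, CDR].
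* **Nilpotent structure, in characteristic zero.** For nilpotent $L$, Petravchuk [P] embedded $FL$ in $\mathfrak u_3(F)$ when $n\le3$. Chapovskyi, Mashchenko and Petravchuk [CMP] embedded it in $\mathfrak u_n(F)$ when the centre of $L$ has rank at least $n-2$. Maximal locally nilpotent algebras are known for $n\le 3$; see Petravchuk, Shevchyk and Sysak [PSS]. Skutin [S] proved a triangularization theorem for Lie algebras consisting of locally nilpotent derivations of a polynomial ring.
* **Normal forms.** Maximal solvable algebras of rank $2$ are described in [MP]. For transitive algebras of real vector fields, Kawski [K] and Grabowski [G] found normal forms in the nilpotent case. Grabowska and Grabowski [GG] did so for solvable algebras that are finite-dimensional, or analytic with $[L,L]$ nilpotent.

### New results

**Theorem A.** *In every characteristic, a solvable $L$ of rank $n$ has derived length at most $2n$. The bound is attained for every $K$ and $n$. In positive characteristic it is attained even with $\dim_FFL<\infty$.*

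We prove a stronger, pointwise statement for arbitrary commutative algebras (Corollary 4).

**Theorem B.** *In every characteristic, if $L$ is nilpotent of rank $n$ and class at most $c$, then*
$$
\dim_F FL\le B(n,c):=\max_{0\le a<n}\left\{a+(n-a)\binom{a+c-1}{a}\right\}.
$$
*The bound is attained for every $K$, $n$ and $c$.*

For example, $B(2,c)=c+1$ and $B(n,2)=n+\lfloor n^2/4\rfloor$.

The next result is an analogue of Lie's theorem. It assumes neither finite dimension nor nilpotency of $[L,L]$.

**Theorem C.** *Let the characteristic be zero.*

1. *Let $L$ be solvable of rank $n$, and let $\Omega$ be an algebraic closure of $R$. There are an $F$-algebra embedding $\tau:R\to\Omega[[t_1,\dots,t_n]]$ and a Lie embedding $\varphi:FL\to\mathfrak b_n(\Omega)$ with transitive image such that $\tau(Dr)=\varphi(D)\tau(r)$ for all $D\in FL$ and $r\in R$.*
2. *If $k$ is algebraically closed, every transitive solvable subalgebra of $\operatorname{Der}_kk[[t_1,\dots,t_n]]$ is conjugate to a subalgebra of $\mathfrak b_n(k)$.*

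For locally nilpotent algebras no extension of $R$ is needed. Assume characteristic zero. Let $W\subseteq\operatorname{Der}_KR$ be an $n$-dimensional $R$-subspace closed under brackets, such as $RL$, and let $F$ be its field of constants.

A *frame* of $W$ consists of elements $x_1,\dots,x_m\in R$, derivations $\partial_1,\dots,\partial_m\in W$, and a nilpotent $F$-subalgebra $\mathfrak n\subseteq W$ of dimension $n-m$, where $0\le m\le n$. We require that the $\partial_i$ together with an $F$-basis of $\mathfrak n$ form an $R$-basis of $W$, and that
$$
\partial_ix_j=\delta_{ij},\qquad \mathfrak n x_j=0,\qquad[\partial_i,\partial_j]=0,\qquad[\partial_i,\mathfrak n]=0 .
$$
The frame is *saturated* if every $y\in R$ with $\partial_1y=\dots=\partial_my=0$ and $\mathfrak ny\subseteq F$ lies in $F$. The *algebra of the frame* is
$$
M=\bigoplus_{i=1}^mF[x_1,\dots,x_{i-1}]\partial_i\ \oplus\ F[x_1,\dots,x_m]\,\mathfrak n
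\ \cong\ \mathfrak u_m(F)\ltimes\bigl(F[x_1,\dots,x_m]\otimes_F\mathfrak n\bigr).
$$

**Theorem D.** *Let the characteristic be zero.*

1. *Every locally nilpotent $L$ of rank $n$ is contained in the algebra of a saturated frame of $RL$.*
2. *The algebra of any frame embeds in $\mathfrak u_n(F)$. Hence $FL$ embeds in $\mathfrak u_n(F)$ for every locally nilpotent $L$ of rank $n$.*
3. *The maximal members among locally nilpotent subalgebras of rank $n$ are exactly the algebras of saturated frames.*
4. *The algebra of a saturated frame, as a subalgebra of $\operatorname{Der}_KR$, determines $m$ and the isomorphism class of $\mathfrak n$. Every pair $(m,\mathfrak n)$ occurs for a suitable $R$.*

Part 2 removes the hypotheses on the rank and the centre in [P, CMP], and weakens nilpotency to local nilpotency. For $n=3$, the cases $m=0$, $m=1$ and $m\in\{2,3\}$ give the three types in [PSS].

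**Sources of the methods.** We pass to the isotropy subalgebra at the generic point. The realization of an algebra with a given subalgebra by formal vector fields goes back to Guillemin and Sternberg [GS] and Blattner [Bl]; we use it in the classical canonical coordinates of the second kind. The weights in Section 4 are those of [K, G]. Section 6 uses the Dixmier projection from the theory of locally nilpotent derivations. The proofs rely only on textbook results, chiefly the theorems of Lie, Engel and Poincaré–Birkhoff–Witt (PBW).

## 2. The isotropy subalgebra

Let $A$ be a commutative $K$-algebra, $L\subseteq\operatorname{Der}_KA$ a Lie subalgebra, and $\pi:A\to k$ a $K$-algebra homomorphism to a field. Give $\mathfrak g=k\otimes_KL$ the $k$-bilinear bracket. It inherits solvability, local nilpotency and any bound on the nilpotency class from $L$. Define
$$
\operatorname{ev}:\mathfrak g\to\operatorname{Hom}_K(A,k),\quad r\otimes D\mapsto r\,(\pi\circ D),\qquad \mathfrak h=\ker\operatorname{ev}.
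$$
For $\xi=\sum r_i\otimes X_i$, $\eta=\sum s_j\otimes Y_j$ and $a\in A$ we have
$$
\operatorname{ev}([\xi,\eta])(a)=\sum_js_j\operatorname{ev}(\xi)(Y_ja)-\sum_ir_i\operatorname{ev}(\eta)(X_ia).
$$
Hence $\mathfrak h$ is a subalgebra. We call its codimension the *rank of $L$ at $\pi$*.

In the setting of the introduction we may replace $K$ by $F$ and $L$ by $FL$, and we do so whenever we use this construction. We then take $A=R$, and let $\pi$ be the inclusion of $R$ in $k=R$ or $k=\Omega$. The rank at $\pi$ is $n$.

The *core* of a subalgebra is the largest ideal of the ambient algebra contained in it.

**Lemma 1.** *For $A=k=R$ and $\mathfrak g=R\otimes_FFL$, the core $\mathfrak c$ of $\mathfrak h$ is zero.*

*Proof.* For $D\in FL$ put $\nabla_D(r\otimes X)=D(r)\otimes X$. This is a derivation of the Lie ring $\mathfrak g$, and
$$
\operatorname{ev}\bigl(\nabla_D\xi+[1\otimes D,\xi]\bigr)=[D,\operatorname{ev}\xi].
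$$
Thus $\nabla_D\mathfrak c\subseteq\mathfrak h$. By the Leibniz rule, $\mathfrak c+\nabla_D\mathfrak c$ is an $R$-subspace and an ideal. Therefore $\nabla_D\mathfrak c\subseteq\mathfrak c$.

Suppose $\mathfrak c\neq0$. Choose a nonzero $\xi=\sum_{j=1}^s r_j\otimes X_j\in\mathfrak c$ with $s$ minimal, scaled so that $r_1=1$. The $X_j$ are independent over $F$. Each $\nabla_D\xi$ is a shorter element of $\mathfrak c$, so it vanishes. Hence all $r_j\in F$, and $\xi=1\otimes X$ for some $X\in FL$. But then $X=\operatorname{ev}\xi=0$, a contradiction. ∎

## 3. Derived length: proof of Theorem A

In this section the ground field $k$ is arbitrary, and Lie algebras may be infinite-dimensional. The first lemma is standard.

**Lemma 2.** *Let $\mathfrak m$ be a maximal subalgebra of a solvable Lie algebra $\mathfrak g$, with finite codimension $d$ and zero core. Then $\mathfrak g=\mathfrak m\ltimes V$, where $V$ is an abelian ideal of dimension $d$ and a faithful irreducible $\mathfrak m$-module.*

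*Proof.* Let $V$ be the last nonzero term of the derived series. Then $V\not\subseteq\mathfrak m$, so $\mathfrak g=\mathfrak m+V$. The centralizer of $V$ in $\mathfrak m$ is normalized by both $\mathfrak m$ and $V$, so it is zero. This gives faithfulness and $\mathfrak m\cap V=0$. If $V'\subseteq V$ is a submodule, then $\mathfrak m+V'$ is a subalgebra, so $V'$ is $0$ or $V$. ∎

The next proof replaces Lie's theorem by the induction hypothesis, applied to stabilizers of lines.

**Proposition 3.** *If $\mathfrak h$ is a subalgebra of codimension at most $n$ in a locally solvable Lie algebra $\mathfrak g$, then $\mathfrak g^{(2n)}\subseteq\mathfrak h$.*

*Proof.* Each element of $\mathfrak g^{(2n)}$ lies in $\mathfrak s^{(2n)}$ for some finitely generated subalgebra $\mathfrak s$, and $\mathfrak s\cap\mathfrak h$ has codimension at most $n$ in $\mathfrak s$. So we may assume that $\mathfrak g$ is solvable. We use induction on $n$, the case $n=0$ being trivial. We may assume that the codimension is exactly $n$.

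Suppose there is a subalgebra $\mathfrak m$ with $\mathfrak h\subsetneq\mathfrak m\subsetneq\mathfrak g$, of codimension $d$ in $\mathfrak g$. By induction $\mathfrak g^{(2d)}\subseteq\mathfrak m$, and so $\mathfrak g^{(2n)}\subseteq\mathfrak m^{(2n-2d)}\subseteq\mathfrak h$.

Otherwise $\mathfrak h$ is maximal. After factoring out its core, Lemma 2 gives $\mathfrak g=\mathfrak h\ltimes V$ with $\dim V=n$ and $\mathfrak h\subseteq\mathfrak{gl}(V)$.

For $0\ne v\in V$, the stabilizer in $\mathfrak h$ of the line $kv$ is the kernel of the map $\mathfrak h\to V/kv$, $X\mapsto Xv+kv$. It is therefore a subalgebra of codimension at most $n-1$. By induction it contains $\mathfrak h^{(2n-2)}$.

Thus $\mathfrak h^{(2n-2)}$ preserves every line of $V$, and so consists of scalars. It follows that $\mathfrak h^{(2n-1)}=0$, that $\mathfrak g^{(2n-1)}\subseteq V$, and that $\mathfrak g^{(2n)}=0$. ∎

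Applying this to the pair $(\mathfrak g,\mathfrak h)$ of Section 2 gives the following.

**Corollary 4.** *Let $A$ be any commutative $K$-algebra. If $L\subseteq\operatorname{Der}_KA$ is locally solvable and has rank at most $n$ at $\pi$, then $\pi\circ D=0$ for every $D\in L^{(2n)}$.*

Taking $A=R$ and $\pi=\mathrm{id}$ proves the bound in Theorem A.

**Sharpness.** We check that the polynomial version of the example in [MP, MR] works in every characteristic. Let $\mathfrak s_n$ be the algebra of polynomial vector fields in $\mathfrak b_n(K)$. It has rank $n$ over $K(t_1,\dots,t_n)$. It is solvable, because the restriction map $\mathfrak s_n\to\mathfrak s_{n-1}$ has metabelian kernel.

We claim that there are $X_j\in\mathfrak s_n^{(j)}$, for $0\le j<2n$, and $f\in K[t_1,\dots,t_n]$ with $X_{2n-1}\cdots X_0f\ne0$. For $n=0$ take $f=1$.

Given such data for $n$, put $f_0=f$ and $f_{j+1}=X_jf_j$ for $j<2n$. Put $g_j=f_0\cdots f_{j-1}$ for $0\le j\le2n+1$. All these polynomials are nonzero. With $t=t_{n+1}$ we have
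$$
[X_j,f_jt\partial_t]=f_{j+1}t\partial_t\quad(j<2n),\qquad[g_j\partial_t,f_jt\partial_t]=g_{j+1}\partial_t\quad(j\le 2n).
$$
Hence $f_jt\partial_t\in\mathfrak s_{n+1}^{(j)}$ for $j\le2n$, and $g_j\partial_t\in\mathfrak s_{n+1}^{(j)}$ for $j\le2n+1$. Applying $f_0t\partial_t,\dots,f_{2n}t\partial_t,\ g_{2n+1}\partial_t$ successively to $t$ gives $g_{2n+1}^2\neq0$. This proves the claim for $n+1$.

So $\mathfrak s_n$ has derived length $2n$. In characteristic $p$ its field of constants $F$ contains $K(t_1^p,\dots,t_n^p)$, so $\dim_FF\mathfrak s_n\le np^n$. This completes the proof of Theorem A. ∎

## 4. Dimension: proof of Theorem B

For $\alpha\in\mathbb N^n$ write $|\alpha|=\sum\alpha_i$, and let $\varepsilon_i$ be the $i$-th unit vector. By Lemma 1, the upper bound reduces to the following statement:

> If $\mathfrak g$ is nilpotent of class at most $c$ and has a subalgebra $\mathfrak h$ of codimension $n$ with zero core, then $\dim\mathfrak g\le B(n,c)$.

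**Reduction to counting.** Choose a basis $e_1,\dots,e_n$ of $\mathfrak g$ modulo $\mathfrak h$, and weights $1\le w_i\le c$, such that $e_i\in\gamma_{w_i}(\mathfrak g)$ and the $e_i$ with $w_i\ge j$ form a basis of $(\gamma_j(\mathfrak g)+\mathfrak h)/\mathfrak h$ for every $j$. Let $\ell_i\in\mathfrak g^*$ be the $i$-th coordinate modulo $\mathfrak h$. It vanishes on $\gamma_j(\mathfrak g)$ for $j>w_i$. Consequently the functional
$$
\lambda_{i,\alpha}(X)=\ell_i\bigl((\operatorname{ad}e_n)^{\alpha_n}\cdots(\operatorname{ad}e_1)^{\alpha_1}X\bigr)
$$
is zero unless $(i,\alpha)$ belongs to
$$
S=\{(i,\alpha): w\cdot\alpha<w_i\}.
$$
Suppose all $\lambda_{i,\alpha}$ vanish on $X$. By PBW, $U(\mathfrak g)=\sum_\alpha U(\mathfrak h)e_n^{\alpha_n}\cdots e_1^{\alpha_1}$, so the ideal generated by $X$ lies in $\mathfrak h$. Hence $X=0$. This shows that $\dim\mathfrak g\le|S|$.

**The count.** Since $B(n,c)$ is nondecreasing in $c$, we may assume for the count that $c=\max w_i$. Put $I=\{i:w_i<c\}$ and $a=|I|<n$, and fix $j_0\notin I$. The set
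$$
S'=\{(i,0):i\in I\}\cup\{(j,\beta):j\notin I,\ \operatorname{supp}\beta\subseteq I,\ |\beta|\le c-1\}
$$
has $a+(n-a)\binom{a+c-1}{a}$ elements. We construct an injection $S\to S'$.

Pairs $(i,\alpha)\in S$ with $\alpha=0$ or $i\notin I$ already lie in $S'$, and we send them to themselves. For any other pair in $S$ we have $1\le|\alpha|\le w\cdot\alpha<w_i\le c-1$. We send it to $(j_0,\beta)$, where
$$
\beta=\alpha+(c-1-|\alpha|)\varepsilon_i .
$$
Then $|\beta|=c-1$ and $\operatorname{supp}\beta\subseteq I$, so $(j_0,\beta)\in S'$. Since $\beta_i\ge1$ and $w_i\ge2$, we have $w\cdot\beta\ge c$, so $(j_0,\beta)\notin S$.

All indices in $\operatorname{supp}\alpha$ have weight less than $w_i$. So $i$ is the unique index of largest weight in $\operatorname{supp}\beta$, and $\alpha$ is obtained from $\beta$ by setting that coordinate to zero. The map is therefore injective, and $|S|\le B(n,c)$.

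**Sharpness.** The value $n$, which is the term $a=0$ and also equals $B(n,1)$, is attained by the span of the partial derivatives of $K(z_1,\dots,z_n)$.

Now let $c\ge2$ and $1\le a<n$. Let $R$ be the field of rational functions over $K$ in variables $z_1,\dots,z_{n-a}$ and $y_\alpha$, where $\alpha\in\mathbb N^a$ and $1\le|\alpha|\le c-1$. Put $y_0=1$, and $y_\alpha=0$ if $\alpha$ has a negative entry. Define commuting derivations $D_1,\dots,D_a$ by $D_iy_\alpha=y_{\alpha-\varepsilon_i}$ and $D_iz_j=0$.

The $D_i$ and the $y_\alpha\partial_{z_j}$, for $\alpha\in\mathbb N^a$ with $|\alpha|\le c-1$, span a Lie algebra $L$ of class $c$. Its rank is $n$, since $D_iy_{\varepsilon_j}=\delta_{ij}$.

These $y_\alpha$ are linearly independent over $F$. Indeed, given a nontrivial relation, choose $\alpha$ with nonzero coefficient and $|\alpha|$ maximal. Applying $D_1^{\alpha_1}\cdots D_a^{\alpha_a}$ shows that this coefficient is zero, a contradiction. Hence $\dim_FFL=a+(n-a)\binom{a+c-1}{a}$. ∎

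## 5. Triangular coordinates: proof of Theorem C

From now on the characteristic is zero. Let $\mathfrak h$ be a subalgebra of codimension $n$ in a Lie algebra $\mathfrak g$ over $k$. We treat two cases together:

* **(s)** $\mathfrak g$ is solvable and $k$ is algebraically closed;
* **(n)** $\mathfrak g$ is locally nilpotent.

Let $\mathfrak a=kE\oplus kT$ be the Lie algebra with $[E,T]=E$.

**Lemma 5.** *There are subalgebras $\mathfrak g=\mathfrak g_0\supset\dots\supset\mathfrak g_n=\mathfrak h$, homomorphisms $\rho_i:\mathfrak g_{i-1}\to\mathfrak a$ and elements $e_i\in\mathfrak g_{i-1}$ such that $\rho_i(e_i)=E$ and $\mathfrak g_i=\rho_i^{-1}(kT)$. In case (n), the image of each $\rho_i$ is $kE$.*

*Proof.* Take a chain of subalgebras from $\mathfrak g$ to $\mathfrak h$ that cannot be refined. Let $\mathfrak c$ be the core of $\mathfrak g_i$ in $\mathfrak g_{i-1}$. By Proposition 3, $\mathfrak g_{i-1}/\mathfrak c$ is solvable. By Lemma 2 it equals $(\mathfrak g_i/\mathfrak c)\ltimes V$, with $V$ finite-dimensional, faithful and irreducible.

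In case (s), Lie's theorem gives $\dim V=1$. In case (n), the quotient is finite-dimensional and nilpotent, so $V$ contains a nonzero central element. Then $\dim V=1$ and $\mathfrak g_i/\mathfrak c=0$. In both cases the quotient embeds in $\mathfrak a$ as required. Each step has codimension one, so there are $n$ steps. ∎

Write $U=U(\mathfrak g)$, $t=(t_1,\dots,t_n)$ and
$$
G=\exp(t_ne_n)\cdots\exp(t_1e_1)\in U[[t]].
$$
Formal vector fields in $t$ act on $U[[t]]$ by differentiation.

**Proposition 6.** *For each $X\in\mathfrak g$ there is a unique formal vector field $\varphi(X)=\sum f_i\partial_{t_i}$ such that*
$$
GX\equiv\varphi(X)G\pmod{(\mathfrak hU)[[t]]}.\tag{1}
$$
*The map $\varphi$ is a Lie homomorphism, and $X\equiv\sum f_i(0)e_i\pmod{\mathfrak h}$. The image of $\varphi$ lies in $\mathfrak b_n(k)$ in case (s), and in $\mathfrak u_n(k)$ in case (n).*

*Proof.* By PBW, the monomials $e_n^{\alpha_n}\cdots e_1^{\alpha_1}$ form a basis of $U/\mathfrak hU$. The $e_j$-coordinate of $G$ is $t_j$, so that of $\sum f_i\partial_{t_i}G$ is $f_j$. This proves uniqueness.

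For existence, put $X_0=X$. Using $\mathfrak g_{i-1}=ke_i\oplus\mathfrak g_i$, define $f_i\in k[[t_1,\dots,t_i]]$ and $X_i\in\mathfrak g_i[[t_1,\dots,t_i]]$ recursively by
$$
\exp(t_i\operatorname{ad}e_i)X_{i-1}=f_ie_i+X_i.\tag{2}
$$
Equivalently,
$$
\exp(t_ie_i)X_{i-1}=f_i\,\partial_{t_i}\exp(t_ie_i)+X_i\exp(t_ie_i).
$$
Moving $X$ to the left through the factors of $G$ gives $GX=\sum f_i\partial_{t_i}G+X_nG$. Since $X_n\in\mathfrak h[[t]]$, this proves (1). Setting $t=0$ gives $X\equiv\sum f_i(0)e_i\pmod{\mathfrak h}$.

The space $(\mathfrak hU)[[t]]$ is stable under right multiplication by $U$ and under formal vector fields. So $GXY\equiv\varphi(X)(GY)\equiv\varphi(X)\varphi(Y)G$. By uniqueness, $\varphi$ is a Lie homomorphism.

Write $\rho_i(X_{i-1})=aE+bT$ with $a,b\in k[[t_1,\dots,t_{i-1}]]$. Applying $\rho_i$ to (2) gives $f_i=a+bt_i$, so $\varphi(X)\in\mathfrak b_n(k)$. In case (n) we have $b=0$. Moreover each $\operatorname{ad}e_i$ is then locally nilpotent, so by induction all series in (2) are polynomials. Hence $\varphi(X)\in\mathfrak u_n(k)$. ∎

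Now suppose that $(\mathfrak g,\mathfrak h)$ comes from $(A,L,\pi)$ as in Section 2. Then $\mathfrak g$ acts on $k\otimes_KA$ by $k$-linear derivations. Extend $\pi$ to a $k$-algebra homomorphism $\tilde\pi:k\otimes_KA\to k$, and define the Taylor map
$$
\tau:A\to k[[t]],\qquad\tau(a)=\tilde\pi\bigl(G\cdot(1\otimes a)\bigr).
$$
Exponentials of derivations are multiplicative, so $\tau$ is a $K$-algebra homomorphism, and $\tau(a)(0)=\pi(a)$. By the definition of $\mathfrak h$, the map $\tilde\pi$ kills $\mathfrak h\cdot(k\otimes_KA)$. Writing $\varphi(D)$ for $\varphi(1\otimes D)$, we obtain from (1)
$$
\tau(Da)=\varphi(D)\tau(a)\qquad(D\in L,\ a\in A).\tag{3}
$$

**Proof of Theorem C.** For part 1 take $A=R$ and $k=\Omega$. Since $R$ is a field, $\tau$ is injective. By (3), $\varphi$ is injective on $FL$. By Proposition 6, its image is transitive and lies in $\mathfrak b_n(\Omega)$.

For part 2 take $K=k$ and $A=k[[z_1,\dots,z_n]]$, and let $\pi$ be evaluation at the origin. By transitivity the rank at $\pi$ is $n$. The map $\tau$ is a local $k$-algebra homomorphism whose Jacobian matrix at the origin is $\bigl((e_iz_j)(0)\bigr)$. This matrix is invertible, so $\tau$ is an isomorphism. By (3), it conjugates the given algebra into $\mathfrak b_n(k)$. ∎

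## 6. Locally nilpotent algebras: proof of Theorem D

### Preliminaries

For a module $V$ over a Lie algebra $N$, let $\operatorname{Nil}_N(V)$ be the submodule of vectors killed by all sufficiently long products of elements of $N$. Every nonzero quotient of $\operatorname{Nil}_N(V)$ contains a nonzero vector killed by $N$. We also use two standard facts.

**(W)** Any finite subset of $\mathfrak u_n(k)$ strictly lowers the weighted degree of polynomials, for suitable positive integer weights of $t_1,\dots,t_n$ chosen successively. So the subset generates a nilpotent subalgebra, and each polynomial is killed by all sufficiently long products of its elements.

**(T)** Let $V$ be an $F[x_1,\dots,x_j]$-module. Let $d_1,\dots,d_j$ be commuting, locally nilpotent, $F$-linear operators on $V$ with $[d_a,x_b]=\delta_{ab}$, and let $V_0$ be their common kernel. Then the Dixmier map $\sum_\alpha(-x)^\alpha d^\alpha/\alpha!$ projects $V$ onto $V_0$. By Taylor's formula, multiplication $F[x_1,\dots,x_j]\otimes_FV_0\to V$ is bijective.

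**Lemma 7.** *Let $N\subseteq W$ be a nilpotent $F$-subalgebra with $RN=W$. There is an $R$-basis $D_1,\dots,D_n\in N$ of $W$ such that*
$$
\operatorname{Nil}_N(W)=\bigoplus_i\operatorname{Nil}_N(R)\,D_i .
$$

*Proof.* Choose an $R$-basis with $D_i\in\gamma_{w_i}(N)$ and $\sum w_i$ as large as possible. The algebra $N$ acts on $\bigwedge_R^nW$ by Lie derivatives. For $D\in N$, replacing one $D_i$ by $[D,D_i]$ gives a dependent family, by maximality. Hence $N$ kills $\omega=D_1\wedge\dots\wedge D_n$.

Let $X=\sum a_iD_i\in\operatorname{Nil}_N(W)$. By the Leibniz rule, long products of elements of $N$ kill
$$
D_1\wedge\dots\wedge D_{i-1}\wedge X\wedge D_{i+1}\wedge\dots\wedge D_n=a_i\omega .
$$
Since $N\omega=0$, they kill $a_i$. The reverse inclusion also follows from the Leibniz rule. ∎

The next lemma is due to Efimov, Sydorov and Sysak [ESS, Theorem 1]. We include a short proof.

**Lemma 8.** *The algebra $\mathfrak u_m(F)$ is a maximal locally nilpotent $F$-subalgebra of $\operatorname{Der}_FF[t_1,\dots,t_m]$.*

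*Proof.* Suppose $H\supsetneq\mathfrak u_m(F)$ is locally nilpotent. The operators $\operatorname{ad}\partial_{t_i}$ commute and are locally nilpotent on $H/\mathfrak u_m(F)$. So there is $X=\sum f_j\partial_{t_j}\in H\setminus\mathfrak u_m(F)$ with $\partial_{t_i}f_j\in F[t_1,\dots,t_{j-1}]$ for all $i,j$.

For $l\ge j$ this gives $\partial_{t_i}\partial_{t_l}f_j=0$ for all $i$, so $\partial_{t_l}f_j$ is constant. Thus $X$ is congruent modulo $\mathfrak u_m(F)$ to a homogeneous linear vector field.

The linear fields in $H$ act faithfully on $\bigoplus F\partial_{t_i}$ by nilpotent operators. By Engel's theorem they form a space of dimension at most $m(m-1)/2$. The linear fields in $\mathfrak u_m(F)$ already have this dimension, a contradiction. ∎

### Proof of part 1

We may assume $L=FL$. Put $W=RL$.

**Step 1: a subring $P$ of $R$.** Apply case (n) of Section 5 with $A=k=R$. We obtain an injective $F$-algebra map $\tau:R\to R[[t]]$ and a homomorphism $\varphi:L\to\mathfrak u_n(R)$ satisfying (3). Put
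$$
P=\tau^{-1}(R[t]).
$$
This is an $L$-stable $F$-subalgebra of $R$.

Choose a finitely generated $F$-subalgebra $N\subseteq L$ with $e_1,\dots,e_n\in R\otimes_FN$. It is nilpotent and finite-dimensional, and $RN=W$. We have
$$
P=\operatorname{Nil}_N(R).\tag{4}
$$
The inclusion $\subseteq$ follows from (W), (3) and the injectivity of $\tau$. The inclusion $\supseteq$ follows from the definition of $\tau$.

Order the monomials in $t$ lexicographically, comparing the exponent of $t_n$ first, then that of $t_{n-1}$, and so on. This is a well-ordering. An element of $\mathfrak u_n(R)$ either kills a given nonzero polynomial or strictly lowers its leading monomial. Given a proper subspace $P'\subsetneq P$, choose $x\in P\setminus P'$ such that the leading monomial of $\tau(x)$ is least. This shows:
$$
\text{if }P'\subsetneq P,\text{ there is }x\in P\setminus P'\text{ with }Lx\subseteq P'.\tag{5}
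$$

**Step 2: $P$ is a polynomial ring.** Suppose we have a polynomial subring $P'=F[x_1,\dots,x_j]\subseteq P$ such that

* $Lx_i\subseteq F[x_1,\dots,x_{i-1}]$ for all $i\le j$;
* the restriction map $P'L\to\operatorname{Der}_FP'$ is surjective.

For $j=0$ we take $P'=F$. Note that $P'L$ is a Lie algebra preserving $P'$. Choose $X_1,\dots,X_j\in P'L$ restricting to the partial derivatives. They are independent over $R$, so $j\le n$.

If $P'\ne P$, take $x$ as in (5) and consider the ideal
$$
J=\{Zx: Z\in P'L,\ ZP'=0\}
$$
of $P'$. For such a $Z$ and any $Y\in P'L$, the bracket $[Y,Z]$ kills $P'$, and $[Y,Z]x=Y(Zx)$. So $J$ is stable under all partial derivatives. Hence $J=0$ or $J=P'$.

Suppose $J=0$. Each $[X_a,X_b]$ kills $P'$, and therefore kills $x$. So the polynomial $1$-form $\sum(X_ax)\,dx_a$ is closed, and equals $df$ for some $f\in P'$. Every element of $L$ is a $P'$-combination of the $X_a$ plus an element of $P'L$ killing $P'$. It follows that $L(x-f)=0$. Then $x-f\in F$, contradicting $x\notin P'$.

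So there is $Z\in P'L$ with $ZP'=0$ and $Zx=1$. In particular, $x$ is transcendental over $P'$. The elements $X_a-(X_ax)Z$ and $Z$ restrict to the partial derivatives of $P'[x]$. We may therefore continue with $x_{j+1}=x$.

The process stops at some $j=m\le n$. Then $P=F[x_1,\dots,x_m]$, the algebra $L$ acts on $P$ through $\mathfrak u_m(F)$, and $PL\to\operatorname{Der}_FP$ is surjective.

**Step 3: the kernel of restriction.** Put $Q=PL$. Local nilpotency gives $L\subseteq\operatorname{Nil}_N(W)$. By (4) and Lemma 7,
$$
Q=\operatorname{Nil}_N(W)=PN,
$$
and $Q$ is a free $P$-module of rank $n$. Let $Q_0$ be the kernel of the surjection $Q\to\operatorname{Der}_FP$. It is an ideal of $Q$ and a Noetherian $P$-module.

Construct $N$-stable $P$-submodules $0=V_0\subsetneq V_1\subsetneq\cdots$ of $Q_0$ as follows. If $V_{s-1}\ne Q_0$, choose $Y_s\in Q_0\setminus V_{s-1}$ with $[N,Y_s]\subseteq V_{s-1}$, and put $V_s=V_{s-1}+PY_s$. The chain reaches $Q_0$ after finitely many steps.

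Since $Y_s$ kills $P$, we have $[fD,Y_s]=f[D,Y_s]$ for $f\in P$ and $D\in N$. Hence $[Q,Y_s]\subseteq V_{s-1}$, and
$$
[X,fY_s]\equiv X(f)\,Y_s\pmod{V_{s-1}}\qquad(X\in Q,\ f\in P).\tag{6}
$$

Taking $X\in Q_0$ in (6) shows that $Q_0$ is nilpotent. Next, let $X\in Q$ be any lift of $\partial/\partial x_i$. By (6), $\operatorname{ad}X$ is locally nilpotent on $Q_0$. It is also locally nilpotent on $Q/Q_0=\operatorname{Der}_FP$, and hence on $Q$.

**Step 4: the frame.** We construct commuting lifts $\partial_1,\dots,\partial_m\in Q$ of the partial derivatives. Suppose $\partial_1,\dots,\partial_j$ have been found, with $j<m$. By Step 3, fact (T) applies to $Q$ with $d_a=\operatorname{ad}\partial_a$. Take any lift $Y$ of $\partial/\partial x_{j+1}$, and let $\partial_{j+1}$ be its Dixmier projection. It commutes with $\partial_1,\dots,\partial_j$. It is still a lift, because $d_aY\in Q_0$ for all $a\le j$.

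Let $\mathfrak n$ be the centralizer of $\partial_1,\dots,\partial_m$ in $Q_0$. It is a nilpotent $F$-subalgebra. By (T), $Q_0=P\otimes_F\mathfrak n$, so
$$
Q=\bigoplus_{i=1}^mP\partial_i\oplus(P\otimes_F\mathfrak n).
$$
Since $Q$ is free of rank $n$ and spans $W$ over $R$, we have obtained a frame. Its algebra is the preimage of $\mathfrak u_m(F)$ in $Q$, and therefore contains $L$.

Finally, suppose $y\in R$ satisfies $\partial_iy=0$ for all $i$ and $\mathfrak ny\subseteq F$. Then $Ny\subseteq Qy\subseteq P$. As $N$ is finite-dimensional, (4) gives $y\in P$. All partial derivatives of $y$ vanish, so $y\in F$. Thus the frame is saturated. ∎

### Proof of part 2

Apply Proposition 6 to $\mathfrak g=\mathfrak n$ and $\mathfrak h=0$ over $F$. This gives an embedding $\varphi$ of $\mathfrak n$ in $\mathfrak u_{n-m}(F)$, which we write in the variables $t_{m+1},\dots,t_n$. The assignments
$$
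f(x)\partial_i\mapsto f(t_1,\dots,t_m)\partial_{t_i},\qquad f(x)Y\mapsto f(t_1,\dots,t_m)\varphi(Y)\quad(Y\in\mathfrak n)
$$
embed $M$ in $\mathfrak u_n(F)$. In particular, $M$ is locally nilpotent by (W). ∎

### Proof of part 3

By parts 1 and 2, every maximal member is the algebra of a saturated frame.

Conversely, let $M$ be the algebra of a saturated frame. Put $P=F[x_1,\dots,x_m]$ and $N_0=\bigoplus F\partial_i\oplus\mathfrak n$. We claim that
$$
\operatorname{Nil}_{N_0}(R)=P.\tag{7}
$$
The inclusion $\supseteq$ is clear. If it is strict, there is $y\notin P$ with $N_0y\subseteq P$. The polynomial form $\sum(\partial_iy)\,dx_i$ is closed. So after subtracting an element of $P$ from $y$, we may assume that all $\partial_iy=0$. For $Y\in\mathfrak n$, the polynomial $Yy$ is then killed by all $\partial_i$, and so lies in $F$. Saturation gives $y\in F$, a contradiction. This proves (7).

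Let $L'\supseteq M$ be locally nilpotent of rank $n$. Then $RL'=RM=W$, and we may assume $L'=FL'$. By Lemma 7 and (7),
$$
L'\subseteq\operatorname{Nil}_{N_0}(W)=PN_0 .
$$
The image of $L'$ in $\operatorname{Der}_FP$ is locally nilpotent and contains $\mathfrak u_m(F)$. By Lemma 8 it equals $\mathfrak u_m(F)$. The kernel of $PN_0\to\operatorname{Der}_FP$ is $P\mathfrak n\subseteq M$. Hence $L'=M$. ∎

### Proof of part 4

By (7) and (W), the ring $P$ is the intersection of the rings $\operatorname{Nil}_N(R)$ over all finitely generated $F$-subalgebras $N\subseteq M$. So $M$ determines $P$, and hence $m$. It also determines the annihilator $P\mathfrak n$ of $P$ in $M$. Reducing $P\mathfrak n$ modulo any maximal ideal of $P$ with residue field $F$ gives a Lie algebra isomorphic to $\mathfrak n$.

For existence, let $m$ and a finite-dimensional nilpotent Lie algebra $\mathfrak n$ over a field $F$ of characteristic zero be given. If $\mathfrak n=0$, take $R=F(x_1,\dots,x_m)$.

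Otherwise fix a basis $E_1,\dots,E_r$ of $\mathfrak n$. Regard the corresponding PBW monomials of $U(\mathfrak n)$ as independent variables $z_\alpha$, $\alpha\in\mathbb N^r$, and call $|\alpha|$ the *order* of $z_\alpha$. Let $R=F(x_1,\dots,x_m)(z_\alpha:\alpha\in\mathbb N^r)$ and $\partial_i=\partial/\partial x_i$. Left multiplication in $U(\mathfrak n)$ extends to an action of $\mathfrak n$ on $R$ by $F(x_1,\dots,x_m)$-derivations commuting with the $\partial_i$. It satisfies
$$
E_jz_\alpha=z_{\alpha+\varepsilon_j}+(\text{a linear combination of variables of order}\le|\alpha|).
$$
Applying a relation $\sum a_jE_j=0$, with $a_j\in R$, to a variable of sufficiently large order shows that all $a_j=0$. So the $E_j$ and $\partial_i$ are independent over $R$.

If $y\in R$ depends on some $z_\alpha$, and $s$ is the largest order of such a variable, then $E_1y$ depends on a variable of order $s+1$. So $\mathfrak ny\subseteq F$ forces $y\in F(x_1,\dots,x_m)$. Hence the field of constants is $F$, and the frame is saturated. ∎
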